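# A Short Proof of the Hourglass I/O Lower Bounds through Pair Counting

Claude

*Autonomous unpublished manuscript*

## Abstract

The I/O complexity of a program is the least amount of data that any of its schedules must bring into a fast memory of size $S$. Eyraud-Dubois, Iooss, Langou and Rastello showed that an alternation of reductions and broadcasts, the *hourglass pattern*, forces Modified Gram-Schmidt on an $M\times N$ matrix to perform at least $M^2N(N-1)/(8(S+M))$ loads.

We prove this theorem by a single double count, with no partition of the computation and no geometric inequality. The count replaces the constant 8 by 2, which is optimal. It also gives their bounds for Householder QR and for the bidiagonal and Hessenberg reductions.

## 1 Introduction

Reordering the operations of a linear algebra kernel can greatly reduce its memory traffic. An I/O lower bound says where such gains must stop. For Modified Gram-Schmidt (MGS), the main theorem of Eyraud-Dubois, Iooss, Langou and Rastello [3, Theorem 5] states that the number $Q$ of loads in any schedule satisfies

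$$
Q\ \ge\ \frac{M^2N(N-1)}{8(S+M)},\qquad\text{and}\qquad Q\ \ge\ \frac{(M-S)N(N-1)}{4}\quad\text{if } S\le M. \tag{1}
$$

Their proof partitions the dependency graph into convex sets with at most $K$ inputs. It splits each set into a thick part and a flat part, bounds the projections of each part, and applies the Brascamp-Lieb inequality to both. Two choices of $K$ then give the two bounds.

Our proof uses none of these steps. Each time the program multiplies an entry of column $k$ into an inner product with column $j$, we ask of every entry of column $j$ whether it is in fast memory. This makes $M^2\binom N2$ questions. One load accounts for at most $S$ positive answers and at most $M$ negative ones. Hence $M^2\binom N2\le (S+M)Q$.

**Contributions.**

- We prove both bounds in (1) at once, directly from the rules of the pebble game. They improve by factors of 4 and 2, and the proof remains valid if recomputation is allowed.
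- We show that the leading constant is optimal both for $1\ll S\ll M$ and for $M\ll S\ll MN$.
- We derive the theorems of [3] on four other kernels from the same count.

**Outline.** Section 2 fixes the model, and Section 3 states the two properties of the dependencies that we use. Section 4 proves the main theorem. Section 5 treats the other kernels, and Section 6 discusses earlier work. Appendix A gives matching schedules for MGS.

## 2 Background – I/O complexity and resident cells

**CDAG and pebble game.** We use the model of [3], the red-white pebble game of Olivry et al. [7]. A program is represented by its computational directed acyclic graph (CDAG). The nodes are the inputs and the statement instances, and the edges go from each value to the instances that use it. We write $u\prec w$ if there is a nonempty path from $u$ to $w$.

Initially the inputs carry white pebbles, and there are no red pebbles. Three moves are allowed.

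- **Load:** put a red pebble on a node that has a white pebble.
- **Compute:** put a red and a white pebble on a node that has no white pebble and whose predecessors all have red pebbles.
- **Spill:** remove a red pebble.

At most $S$ red pebbles may be present at a time, and every node must end with a white pebble. The cost $Q$ is the number of loads. If $u\prec w$ are statement instances, then $u$ is computed before $w$.

**Cells.** We group the successive values of one matrix entry into a *cell*. Formally, the cells are vertex-disjoint directed paths in the CDAG. A cell is *resident* if one of its nodes has a red pebble, so at most $S$ cells are resident at a time.

A node *reads* a cell if it has a predecessor in that cell. The cell is then resident when the node is computed, by which we always mean just before the Compute move.

An *arrival* is a move that makes a non-resident cell resident. Let $L$ be the number of arrivals. Computing a node of a cell, other than its first node, is never an arrival, because the preceding node of the cell must already be red. Therefore

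$$
L\le Q\qquad\text{if every cell starts at an input.} \tag{2}
$$

## 3 The hourglass pattern in terms of cells

Our running example is the MGS program of [3], shown in Figure 1. We call its orthonormal factor $V$.

```
for k = 0 .. N-1
    R[k][k] = sqrt(sum over i of A[i][k] * A[i][k])
    for i = 0 .. M-1:   V[i][k] = A[i][k] / R[k][k]
    for j = k+1 .. N-1
        R[k][j] = 0
        for i = 0 .. M-1:   R[k][j] += V[i][k] * A[i][j]    // SR[k,j,i]
        for i = 0 .. M-1:   A[i][j] -= V[i][k] * R[k][j]    // SU[k,j,i]
```
*Figure 1: Modified Gram-Schmidt.*

### 3.1 Intuition

The reduction $SR$ collects column $j$ into one scalar, and the broadcast $SU$ sends that scalar back to the whole column. So between two consecutive instances of $SR$ on one entry of column $j$, every entry of that column must be read. This is the hourglass phenomenon identified in [3].

### 3.2 Formal conditions

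Consider a CDAG with cells $(i,j)$, for $0\le i<M$ and $0\le j<N$. Suppose it has instances $SR[k,j,i]$ for $0\le k<j<N$ and $i\in I_k$, where $I_k\subseteq\{0,\dots,M-1\}$. For $u=SR[k,j,i]$, let $u^+$ be the next instance in program order with the same $j$ and $i$, if there is one. We require two properties of every $u=SR[k,j,i]$.

- **(H1)** The node $u$ reads the cell $(i,k)$.
- **(H2)** For each $i'\in I_k$, some node $w$ reads the cell $(i',j)$ and satisfies $u\prec w$, and also $w\prec u^+$ if $u^+$ exists.

**Running example.** For MGS, $I_k=\{0,\dots,M-1\}$, and the cell $(i,j)$ is the path

$$
\text{input } A[i][j]\ \to\ SU[0,j,i]\ \to\ \cdots\ \to\ SU[j-1,j,i]\ \to\ V[i][j].
$$

These paths are disjoint and start at inputs. Property (H1) holds because $u$ uses $V[i][k]$. For (H2), take $w$ to be the second node of one of the following chains:

$$
\begin{aligned}
u&\prec SR[k,j,i']\prec SU[k,j,i]\prec u^+ &&\text{if } i'>i,\\
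u&\prec SU[k,j,i']\prec SR[k+1,j,i']\preceq u^+ &&\text{if } i'\le i.
\end{aligned}
$$

If $u^+$ does not exist, only the first step of the chain is needed.

## 4 Lower bound proof by counting pairs

Fix a game on a CDAG satisfying (H1) and (H2). A *probe* is an instance $u=SR[k,j,i]$ together with a row $i'\in I_k$. The number of probes is

$$
P=\sum_{0\le k<j<N}|I_k|^2 .
$$

The probe is a *hit* if the cell $(i',j)$ is resident when $u$ is computed, and a *miss* otherwise.

### 4.1 Part 1 – Charging probes to arrivals

**Lemma 1 (Number of probes).** $P\le (S+M)L$.

*Proof.* We charge each probe to an arrival.

*Hits.* By (H1), the cells $(i,k)$ and $(i',j)$ are both resident when $u$ is computed. Charge the hit to the most recent arrival of either cell. The other cell was resident at that arrival, so a given arrival leaves at most $S$ choices for it. Since $k<j$, the unordered pair of cells determines the probe. Thus each arrival is charged at most $S$ hits.

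*Misses.* The cell $(i',j)$ is not resident when $u$ is computed. By (H2), it arrives in the time interval from $u$ to $u^+$, or from $u$ to the end of the game if $u^+$ does not exist. Charge the miss to such an arrival, which determines $i'$ and $j$. For fixed $j$ and $i$, the intervals belonging to different values of $k$ are disjoint, so the arrival and $i$ determine $k$. Thus each arrival is charged at most $M$ misses. ∎

### 4.2 Part 2 – The bound for MGS

**Theorem 2 (Lower bounds for MGS).** *For all $M$, $N$ and $S$, every schedule of MGS on an $M\times N$ matrix satisfies*

$$
Q\ \ge\ \frac{M^2N(N-1)}{2(S+M)}\ \ge\ \frac{(M-S)N(N-1)}{2}.
$$

*In particular, both bounds in (1) hold.*

*Proof.* Apply Lemma 1 with $P=M^2N(N-1)/2$, and use $L\le Q$ from (2). The second inequality follows from $M^2\ge (M-S)(M+S)$. ∎

This completes the proof of the main theorem.

### 4.3 Two variations

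**Recomputation.** Theorem 2 also holds if non-input nodes may be computed several times, as in the game of Hong and Kung [5]. Inequality (2) is unaffected. In Lemma 1, use the first computation of each node; first computations still respect $\prec$.

**The path condition of [3].** The hourglass is defined in [3] by paths between consecutive iterations of one statement $SX$, with no assumption on the order of the reduction. The count works under that condition too. Suppose that $SX[k,j,i]$, indexed as in Section 3.2, reads the cells $(i,k)$ and $(i,j)$. Suppose also that $SX[k,j,i]\prec SX[k+1,j,i']$ whenever both instances exist. Then

$$
P\le(S+2M)L.
$$

To see this, define probes using $SX$ and charge hits as before. For a miss, the cell $(i',j)$ is resident at $SX[k,j,i']$ but not at $SX[k,j,i]$. It therefore arrives or leaves between these two computations, and we charge that event. For fixed $j$, the groups $SX[k,j,\cdot]$ occupy disjoint time intervals, so each event is charged at most $M$ times. Finally, there are no more departures than arrivals.

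Taking $SX=SU$ gives $Q\ge M^2N(N-1)/(2(S+2M))$ for MGS with arbitrary summation trees. This still implies both bounds in (1).

## 5 Lower bounds for the five kernels

Figure 2 compares our bounds with Theorems 5–9 of [3]. We write $D=M-N$.

| Kernel | Bound in [3] | Bound proved here |
|---|---|---|
| MGS | $\dfrac{M^2N(N-1)}{8(S+M)}$ | $\dfrac{M^2N(N-1)}{2(S+M)}$ |
| Householder A2V | $\dfrac{(3M-N)N^2D^2}{24(MS+D^2)}$ | $\dfrac{M^2N^2}{8(S+M)}$ |
| Householder V2Q | $\dfrac{N(N-1)(3M-N-1)D^2}{24(MS+D^2)}$ | $\dfrac{(M-1)^2N^2}{8(S+M)}$ |
| GEBD2 | $\dfrac{MN^2(D+1)}{8(S+D+1)}$ | $\dfrac{M^2N^2}{8(S+M)}$ |
| GEHD2 | $\dfrac{N^4}{12(N+2S)}$ | $\dfrac{N^4}{12(N+S)}$ |

*Figure 2: Summary of the lower bounds.*

### 5.1 MGS – Optimality of the constant

Theorem 2 and the schedules of Appendix A determine the minimum number of loads to leading order. As $N\to\infty$, it is

- $(1+o(1))\,\dfrac{M^2N^2}{2S}$ if $M=o(S)$ and $S=o(MN)$;
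- $(1+o(1))\,\dfrac{MN^2}{2}$ if $S\to\infty$ and $S=o(M)$.

### 5.2 Householder QR and bidiagonal reduction

Figure 3 shows the two parts of Householder QR, with the same dependencies as in [3]. The bidiagonal reduction GEBD2 is A2V with an extra step at the end of iteration $k$. This step builds a reflection from row $k$ and applies it in place, from the right, to the trailing matrix.

```
A2V: for k = 0 .. N-1
         turn A[k..M-1][k] into a Householder vector in place; get tau[k]
         for j = k+1 .. N-1
             t = A[k][j]
             for i = k+1 .. M-1:   t += A[i][k] * A[i][j]      // SR[k,j,i]
             t *= tau[k];   A[k][j] -= t
             for i = k+1 .. M-1:   A[i][j] -= A[i][k] * t      // SU[k,j,i]

V2Q: for k = N-1 down to 0
         for j = k+1 .. N-1
             t = 0
             for i = k+1 .. M-1:   t += A[i][k] * A[i][j]      // SR[k,j,i]
             t *= tau[k];   A[k][j] = -t
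             for i = k+1 .. M-1:   A[i][j] -= A[i][k] * t      // SU[k,j,i]
         A[k][k] = 1 - tau[k]
         for i = k+1 .. M-1:   A[i][k] *= -tau[k]
```
*Figure 3: The Householder kernels (LAPACK routines GEQR2 and ORG2R).*

In all three kernels, $I_k=\{k+1,\dots,M-1\}$, and the cell $(i,j)$ consists of the successive values of $A[i][j]$. Each cell starts at an input, except that in V2Q the cells with $i\le j$ start at their first assignment.

Property (H1) is immediate. For (H2), take the same node $w$ as for MGS. Then $u\prec w$, and if $u^+$ exists we have $w\prec u^+$ in both cases.

- If $i'>i$, then $w=SR[k,j,i']\prec SU[k,j,i]\prec u^+$.
- If $i'\le i$, the next sum on column $j$ uses $w=SU[k,j,i']$ or a later value of its cell. It does so in its initialization or in its term for row $i'$, hence no later than $u^+$.

Put $r=N-1-k$. For $M\ge N\ge2$, we have $|I_k|=r+D\ge r\,\frac{M-1}{N-1}$. Therefore

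$$
P=\sum_{r=1}^{N-1}r(r+D)^2\ \ge\ \frac{(M-1)^2}{(N-1)^2}\sum_{r=1}^{N-1}r^3=\frac{(M-1)^2N^2}{4}. \tag{3}
$$

**Theorem 3 (Lower bound for A2V and GEBD2).** *For $M\ge N$, both kernels satisfy*
$$Q\ge \frac{M^2N^2}{8(S+M)}.$$

*Proof.* If $N\ge4$, then $(M-1)^2\ge M^2/2$, and the bound follows from Lemma 1, (2) and (3). If $N\le3$, the bound is at most $MN$, and all $MN$ inputs must be loaded. ∎

**Theorem 4 (Lower bound for V2Q).** *For $M>N\ge2$,*
$$Q\ge \frac{(M-1)^2N^2}{8(S+M)}.$$

*Proof.* Exactly $Z=N(N+1)/2$ cells start at a computed node. Each of these nodes is computed once, so the argument for (2) gives $L\le Q+Z$. The $MN-Z\ge Z$ inputs below the diagonal must all be loaded, so $Z\le Q$. Apply Lemma 1 and (3) with $L\le2Q$. ∎

**Comparison with [3].** Both $D^2/(MS+D^2)$ and $(D+1)/(S+D+1)$ are at most $M/(S+M)$. Hence Theorem 3 implies the earlier bounds for A2V and GEBD2, including their forms for $M\gg N$.

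The earlier bound for V2Q is zero when $N=1$. For $N\ge2$, it follows from Theorem 4, using in addition $3M-N-1\le3(M-1)$ and $M(N-1)\le(M-1)N$. Its form for $M\gg N$, namely $M^2N(N-1)/(8(S+M))$, follows as soon as $M\ge2N$, because then $(1-1/M)^2\ge1-1/N$.

### 5.3 Hessenberg reduction

The kernel GEHD2 acts on an $N\times N$ matrix. For $0\le k\le N-3$, iteration $k$ performs the A2V step one row lower: each sum starts from $A[k+1][j]$ and runs over $I_k=\{k+2,\dots,N-1\}$. It then applies the same reflection in place from the right. The cells start at inputs, and the verification of (H1) and (H2) in Section 5.2 applies unchanged.

**Theorem 5 (Lower bound for GEHD2).** *For $N\ge3$, that is, whenever the program is nonempty,*
$$Q\ge\frac{N^4}{12(N+S)}.$$
*In particular, $Q\ge N^3/24$ if $S\le N$.*

*Proof.* Here $P=\sum_{r=1}^{N-2}(r+1)r^2\ge (N-1)^2(N-2)^2/4$. For $N\ge7$ this is at least $N^4/12$, and Lemma 1 and (2) give the bound. For $3\le N\le6$, the bound is at most $N^2/2$, while every input except $A[0][0]$ must be loaded. ∎

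## 6 Related work

**I/O complexity and the hourglass.** Hong and Kung [5] introduced the red-blue pebble game and the partitioning method. Disjoint dependency paths, of which our cells are an instance, appear in their work and in that of Elango et al. [2]. Olivry et al. [7] automated the partitioning method in the tool IOLB.

The closest work is [3], which contains the only earlier proof of (1) known to us. The hourglass pattern, the choice of kernels and the form of the bounds are due to its authors. They also give a derivation procedure for general affine accesses and implement it in IOLB. We reprove their lower bound theorems, but do not address that automation.

**Pairs in a small memory.** Our count of hits rests on a classical observation: an item brought into memory forms new pairs only with the items already there. The problem of making all pairs meet in a small memory goes back to Nelder [6] and to Gower and Preece [4]. The observation gives the standard lower bound for single-change covering designs [8].

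In MGS, entries from different rows need not meet, so that bound does not apply directly. The step added here is the count of misses: because of the hourglass, pairs that fail to meet also cost loads, at least one for every $M$ pairs.

## 7 Conclusion

The hourglass bounds follow from charging each probe to the arrival of a matrix entry in fast memory. The two terms of the denominator $S+M$ correspond to hits and misses. For MGS, the count gives the optimal leading constant in the two regimes of Section 5.1. We have not determined the optimal constant when $S$ is proportional to $M$.

## Appendix A Upper bounds – matching schedules for MGS

These schedules are needed only for the optimality claims of Section 5.1. As throughout the paper, we count loads.

### A.1 Tiled schedule for a large memory

This schedule is due to Demmel et al. [1] and is also analyzed in [3, Appendix A.1]. Let $B=\lfloor (S-2)/M\rfloor-1\ge1$. Process the columns from left to right in blocks of $B$, as follows.

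1. Load the block.
2. Load the earlier columns of $V$ one at a time, applying each to the whole block.
3. Finish the block in fast memory.

The block, one further column and two scalars need $M(B+1)+2\le S$ red pebbles. The number of loads is at most

$$
MN+M\sum_{b=0}^{\lceil N/B\rceil-1}bB\ \le\ \frac{MN^2}{2B}+\frac{3MN}{2}.
$$

If $M=o(S)$ and $S=o(MN)$, then $B\sim S/M$ and $B=o(N)$. The cost is then $(1+o(1))M^2N^2/(2S)$.

### A.2 Fused schedule for a small memory

Here we use ordinary loop fusion to merge each broadcast with the next reduction. Let $B=\lfloor(S-4)/2\rfloor\ge1$. For $k=0,\dots,N-1$, proceed as follows, omitting anything indexed by $k-1$ when $k=0$.

1. Execute $SU[k-1,k,\cdot]$ and compute column $k$ of $V$. This takes $O(M)$ loads.
2. Process the columns $j>k$ in groups of $B$. For the current group, keep $R[k-1][j]$ and the partial sum $R[k][j]$ in fast memory.
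3. Within a group, take the rows $i$ in order. Load $V[i][k-1]$ and $V[i][k]$. For each $j$ in the group, load $A[i][j]$, execute $SU[k-1,j,i]$ and $SR[k,j,i]$, and spill the entry.

Spilling each replaced value immediately, we need at most $2B+4\le S$ red pebbles. The number of loads is at most

$$
(M+1)\binom N2+O\!\left(\frac{MN^2}{B}+MN\right),
$$

which is $(1+o(1))MN^2/2$ when $S$, $M$ and $N$ tend to infinity.
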